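\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf n}

\title[The dichromatic triangle problem]{The dichromatic triangle problem:
uniqueness for every number of colours and a nearly linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which $n$-vertex graph has the most $s$-edge-colourings in which no triangle
has exactly two colours? Hoppen, Lefmann and Schmidt answered this for
$s\le 26$ and large $n$. Gupta, Pehova, Powierski and Staden showed that, for
every $s$ and large $n$, the answer is one of at most two Tur\'an graphs, and
conjectured that two candidates tie asymptotically only when $s=27$. We prove
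this conjecture, so the extremal graph is unique for every $s$ and large $n$.
We also show that every extremal graph is one of two explicit Tur\'an graphs
as soon as $n\ge Cs\log^3 s$. This is best possible up to the logarithmic
factor, because $K_n$ is the unique extremal graph for $n\le s/4$. For
$s\le26$ it suffices that $n\ge 250\,000$.
\end{abstract}

\maketitle

\section{Introduction}

Let $s\ge2$. A colouring $\chi\colon E(G)\to[s]$ is \emph{valid} if no
triangle receives exactly two colours. Let $F(G)$ be the number of valid
colourings of $G$, and let $F(n)$ be its maximum over $n$-vertex graphs. The
graphs attaining the maximum are \emph{extremal}. We write $T_r(n)$ for the
$r$-partite Tur\'an graph and $t_r(n)$ for its number of edges. Logarithms are
natural.

\subsection*{Previous results}
Hoppen and Lefmann \cite{HL} proved that $T_2(n)$ is extremal for $s\le12$
and large $n$. Hoppen, Lefmann and Schmidt \cite{HLS} proved that it is the
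unique extremal graph for $s\le26$ and large $n$, and that this fails for
$s\ge27$.

The strongest result we know of is due to Gupta, Pehova, Powierski and Staden
\cite{GPPS}. For an integer $2\le t\le s+1$, write $s=(t-1)y_t+a$ with
$0\le a\le t-2$, and put
\[
P_t=y_t^{\,t-1-a}(y_t+1)^a,\qquad g_t=\frac{\log P_t}{t},\qquad
g=\max_{t\text{ even}}g_t,\qquad R(s)=\{t\text{ even}: g_t=g\}.
\]
Let $b=b(s)$ be the largest even integer with $(b-1)e^b\le s$, with $b=2$ if
$s<e^2$. So $b=2$ exactly when $s\le163$. It is proved in
\cite[Section 2.1]{GPPS} that $R(s)\subseteq\{b,b+2\}$, and that for
sufficiently large $n$ every extremal graph is $T_r(n)$ for some $r\in R(s)$.
For $s=27$ we have $R(s)=\{2,4\}$, and they show that $T_4(n)$ is the unique
extremal graph, as conjectured in \cite{HLS}. They conjecture that $|R(s)|=1$
for all $s\ne27$, and verify this by computer for $s\le10^7$.

These results rest on the regularity method and give no explicit bound on how
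large $n$ must be. For the related problem with forbidden monochromatic
cliques and two or three colours, good bounds on $n$ were obtained in
\cite{HJ}.

\subsection*{New results}
First, we prove the conjecture from \cite{GPPS}.

\begin{theorem}\label{thm:tie}
For every $s\ge2$ with $s\ne27$, the set $R(s)$ has exactly one element.
\end{theorem}

Call this element $r(s)$, and put $r(27)=4$. Second, we determine how large
$n$ has to be, up to a polylogarithmic factor. Put
\[
s_b^*=\frac{(b+1)^{b(b+1)/2}}{(b-1)^{(b-1)(b+2)/2}},
\]
and call $s\ge28$ \emph{exceptional} if $|s-s^*_{b(s)}|<(\log s)^{-2}$. There
is at most one exceptional $s$ for each $b$, so there are $O(\log S)$
exceptional values up to $S$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all
$s\ge2$.
\begin{enumerate}
\item[(i)] If $n\le s/4$, then $K_n$ is the unique extremal graph.
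\item[(ii)] If $n\ge Cs\log^3s$, then every extremal graph is $T_b(n)$ or
$T_{b+2}(n)$.
\item[(iii)] If $n\ge Cs\log^3s$ and $s$ is not exceptional, then
$T_{r(s)}(n)$ is the unique extremal graph. For exceptional $s$ the same holds
when $n\ge\exp(C\log^3s)$.
\item[(iv)] If $s\le26$ and $n\ge250\,000$, then $T_2(n)$ is the unique
extremal graph.
\end{enumerate}
\end{theorem}

Thus the number of colours may grow almost linearly with $n$. By (i), the
bound in (ii) cannot be lowered to $s/4$. We leave the range
$s/4<n<Cs\log^3s$ open in general.

\subsection*{Method and credit}
The only deep result we use is Mih\u ailescu's theorem \cite{M}, formerly
Catalan's conjecture: \emph{$8$ and $9$ are the only consecutive positive
integers that are both perfect powers with exponents at least two.} It is
needed only for Theorem~\ref{thm:tie} and Theorem~\ref{thm:main}(iii).

The use of Zykov symmetrisation for colour patterns is from \cite{BHS}. The
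colourings built from matchings are from \cite{HLS,GPPS}. Describing
colourings by lists, in which every vertex should have nearly optimal weighted
degree, follows the viewpoint of \cite{PSY,PS,GPPS}.

In place of a regular partition we use an exact description of the colour
components, which takes only $(2n)^{ns}$ values (Section~\ref{sec:codes}). An
entropy argument turns this into linear inequalities for the part sizes
(Section~\ref{sec:degree}). These determine the number of parts
(Section~\ref{sec:parts}). A count of defects then shows that the parts are
balanced (Section~\ref{sec:balance}).

\section{Numerical estimates}

Write $\log^+x=\log\max\{x,1\}$. We often use the tangent bound
\begin{equation}\label{eq:tan}
\log^+x\le\log z-1+x/z\qquad(x\ge0,\ z\ge e).
\end{equation}
For integers $t\ge1$ define
\[
\gamma_t=\frac1t\max\Big\{\sum_{j=1}^{t-1}\log^+x_j:\
x_j\in\mathbb Z_{\ge0},\ \sum_jx_j\le s\Big\}.
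\]
For real $t>1$ let $f(t)=f_s(t)=\frac{t-1}t\log\frac s{t-1}$, and let
$f(1)=0$. Clearly $g_t\le\gamma_t$. By \eqref{eq:tan} with
$z=\max\{e,s/(t-1)\}$,
\begin{equation}\label{eq:gamma}
\gamma_t\le f\big(\min\{t,1+s/e\}\big).
\end{equation}
This bound remains true if the $x_j$ are allowed to be nonnegative reals.

Let $\Lambda_y$ be the affine function that agrees with $\log$ at $y$ and
$y+1$. Then $g_t=\frac{t-1}t\Lambda_{y_t}(\frac s{t-1})$, so the error bound
for linear interpolation gives
\begin{equation}\label{eq:round}
f(t)-\frac1{8y_t^2}\le g_t\le f(t).
\end{equation}
If $y\ge3$ is an integer, then $\Lambda_y(0)\ge\log y-1>0$, and hence
$\log^+x\le\Lambda_y(x)$ for all integers $x\ge0$. Therefore $\gamma_t=g_t$
whenever $y_t\ge3$. Direct calculation gives
\begin{equation}\label{eq:cross}
f(b+2)-f(b)=\frac2{b(b+2)}\log\frac s{s_b^*}.
\end{equation}

Finally, put $\psi(t)=\log\frac s{t-1}-t$. Then
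\[
f'(t)=\frac{\psi(t)}{t^2},\qquad\psi'(t)=-\frac t{t-1},\qquad
f''(t)=-\frac1{t(t-1)}-\frac{2\psi(t)}{t^3}.
\]
For $s\ge8$ we have $\psi(b)\ge0>\psi(b+2)$. So $f$ increases on $[1,b]$ and
decreases on $[b+2,\infty)$.

\begin{lemma}\label{lem:small}
Let $s\le26$ and $\nu=\log s/\log26$. Then $R(s)=\{2\}$,
$g=\gamma_2=\frac12\log s$, and
\[
\gamma_1\le g-1.6\nu,\quad\gamma_3\le g+0.081\nu,\quad
\gamma_4\le g-0.0094\nu,\quad\gamma_t\le g-0.131\nu\ \ (t\ge5).
\]
\end{lemma}

\begin{proof}
Since $\nu\le1$, the condition $\sum x_j\le s$ implies
$\sum x_j^{1/\nu}\le26$. The real version of \eqref{eq:gamma} for $26$ colours
therefore gives $\gamma_t\le\nu f_{26}(\min\{t,5\})$. The values of $f_{26}$
at $2,3,4,5$ are
\[
1.62904\ldots,\quad1.70996\ldots,\quad1.61961\ldots,\quad1.49744\ldots.
\]
As $g_2=\gamma_2=\nu f_{26}(2)$ and $\gamma_1=0$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:num}
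Let $s\ge27$ and $\kappa=1/(20b^2)$.
\begin{enumerate}
\item[(a)] For $t\in\{b,b+2\}$ we have $y_t\ge9$, $\log y_t\ge t/2$ and
$\gamma_t=g_t\le g$.
\item[(b)] $f(b-1)\le g-\kappa$, $f(b+3)\le g-\kappa$ and
$f(b+1)\le g+20\kappa$.
\item[(c)] $f(b-1)+f(b+1)\le2g-\kappa$.
\item[(d)] $2f(b+1)-\frac{\log2}{b+1}\le2g-\kappa$, and hence
$f(b+1)-\frac{\log2}{b+1}\le g-\kappa$.
\item[(e)] $\gamma_t\le g-\kappa$ for $t\notin\{b,b+1,b+2\}$. In particular
$R(s)\subseteq\{b,b+2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $s\ge2eb\ge e(b+2)$, so (e) follows from (b), \eqref{eq:gamma} and the
monotonicity of $f$. Since $\psi'\le-1$, integrating $f'$ gives
\begin{equation}\label{eq:drops}
f(b)-f(b-1)\ge\frac1{2b^2},\qquad f(b+2)-f(b+3)\ge\frac1{2(b+3)^2}.
\end{equation}

Suppose $b=2$, so that $\kappa=0.0125$. Then $y_2\ge y_4\ge9$, which gives (a)
and $g\ge f(4)-1/648$. By \eqref{eq:drops}, $f(5)\le g-0.018$. The difference
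$f(3)-f(4)$ decreases with $s$, and at $s=27$ it equals
$\frac16\log\frac{27}{16}<0.0873$. Thus $f(3)\le g+0.089$. Now (b)--(d) follow
from $f(1)=0$, $g>1.6$ and $\frac13\log2>0.231$.

Suppose $b\ge4$. For $t\in\{b,b+2\}$ we have
$y_t\ge\lfloor\frac35e^b\rfloor\ge\max\{8b,e^{b-1}\}$. This gives (a), and
\eqref{eq:round} gives
\begin{equation}\label{eq:glow}
g\ge\max\{f(b),f(b+2)\}-\frac1{512b^2}.
\end{equation}
As $2(b+3)^2\le7b^2$, the first two bounds in (b) follow from
\eqref{eq:drops}.

On $[b,b+2]$ we have $|\psi'|\le b/(b-1)\le4/3$. Integrate $f'$ over $[b,b+1]$
if $\psi(b+1)\le0$, and over $[b+1,b+2]$ otherwise. This yields
\[
f(b+1)\le\max\{f(b),f(b+2)\}+\frac1{2b(b-1)}\le g+\frac1{b^2}.
\]
So (b) holds, and so does (d), because $\frac{\log2}{b+1}\ge2.2/b^2$.

Finally, $\psi\ge0$ on $[b-1,b]$ and $\psi\ge-4/3$ on $[b,b+1]$. Hence
$f''(t)\le-1/(3t^2)\le-1/(5b^2)$ on $[b-1,b+1]$. Therefore
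$f(b-1)+f(b+1)\le2f(b)-1/(5b^2)$, and \eqref{eq:glow} gives (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:tie}}

Lemma~\ref{lem:small} covers $s\le26$. For $s\ge28$, by
Lemma~\ref{lem:num}(e) it suffices to show that $g_b\ne g_{b+2}$. If $b=2$,
then \eqref{eq:round} and \eqref{eq:cross} give
$g_4-g_2\ge\frac14\log\frac{28}{27}-\frac1{648}>0$.

So let $b=2k\ge4$, whence $s\ge164$, and suppose that $g_b=g_{b+2}=g$. Put
$N=e^{2g}$. Then $N^k=P_{2k}$ and $N^{k+1}=P_{2k+2}$ are integers. So $N$ is
rational, and therefore an integer. Moreover,
\begin{equation}\label{eq:Nbig}
N\ge e^{2g_4}\ge\lfloor s/3\rfloor^{3/2}\ge7\cdot0.32s>2.2s.
\end{equation}

Fix $j\in\{k,k+1\}$ and write $s=(2j-1)y+a$ with $0\le a\le2j-2$. Then
\[
y^{2j-1-a}(y+1)^a=N^j.
\]
The two factors on the left are coprime, so each is a $j$th power. It follows
that $y$ is a power with exponent $j/\gcd(j,a+1)$, and that $y+1$ is a power
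with exponent $j/\gcd(j,a)$. Since $y\ge9$, Mih\u ailescu's theorem forces one
of these exponents to equal $1$. Hence $a\in\{0,j-1,j\}$.

In these three cases take $(x,\xi_j)=(y,0)$, $(y+1,-1)$ and $(y,1)$,
respectively. Then
\[
s=(2j-1)x+j\xi_j,\qquad N^j=x^{j-1}(x+\xi_j)^j.
\]
Thus $N^j$ divides $(x(x+\xi_j))^j$, so $N$ divides $x(x+\xi_j)$. Consequently
$N$ divides
\[
(2j-1)^2x(x+\xi_j)=(s-j\xi_j)\big(s+(j-1)\xi_j\big)
=s^2-\xi_js-j(j-1)\xi_j^2.
\]
Subtracting the expressions for $j=k$ and $j=k+1$, we find that $N$ divides
\[
D=(\xi_{k+1}-\xi_k)s+k(k+1)\xi_{k+1}^2-k(k-1)\xi_k^2.
\]

Since $s\ge(2k-1)e^{2k}$, we have $k(k+1)\le s/10$, and so $|D|\le2.1s$. By
\eqref{eq:Nbig}, $D=0$. As $k(k+1)<s$, this forces $\xi_k=\xi_{k+1}$. Then
$0=D=2k\xi_k^2$, so both vanish.

Thus $b-1$ and $b+1$ both divide $s$, and $f(b)=g_b=g_{b+2}=f(b+2)$. By
\eqref{eq:cross}, $s=s_b^*$. But $s_b^*$ is not an integer, because $b-1\ge3$
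is coprime to $b+1$. This is a contradiction. \qed

\section{Cloning and codes}\label{sec:codes}

\subsection*{A lower bound}
Take $r\in R(s)$. Split $K_r$ into $r-1$ perfect matchings, and split $[s]$
into $r-1$ sets as evenly as possible. Assign the sets to the matchings by a
random bijection. Colour each edge of $T_r(n)$ between parts $i$ and $j$ with
any colour assigned to the matching containing $ij$. Every triangle is then
rainbow. The logarithm of the number of these colourings has expectation
$t_r(n)\log P_r/(r-1)$. Since $t_r(n)\ge(1-\frac1r)\frac{n^2}2-\frac r8$, we
obtain, for all $n$,
\begin{equation}\label{eq:lower}
\log F(n)\ge\frac{gn^2}2-\frac{b+2}8\log s.
\end{equation}

\subsection*{Reduction to complete multipartite graphs}
For non-adjacent vertices $u,v$, \emph{replacing $v$ by a clone of $u$} means
changing the neighbourhood of $v$ to $N(u)$.

\begin{lemma}\label{lem:clone}
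\begin{enumerate}
\item[(a)] This operation preserves extremality. Every graph can be made
complete multipartite by a sequence of such operations.
\item[(b)] Suppose that every complete multipartite extremal graph on $n$
vertices is a Tur\'an graph with an even number of parts, each of size at
least three. Then every extremal graph on $n$ vertices is complete
multipartite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a valid colouring $\chi$ of $G-u-v$, let $x_\chi$ and $y_\chi$ count
its valid extensions to $u$ and to $v$. Then $F(G)=\sum x_\chi y_\chi$. The
two possible clonings give graphs with $\sum x_\chi^2$ and $\sum y_\chi^2$
valid colourings. The average of these is at least $F(G)$, so both graphs are
extremal if $G$ is. For the second claim, pick a vertex $u$, replace its
non-neighbours one by one by clones of $u$, and repeat inside $N(u)$.

(b) Suppose not. By (a), there is an extremal graph $G$ that is not complete
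multipartite, in which replacing some $v$ by a clone of some $u$ gives
$T_r(n)$ with $r$ even. Let the parts be $V_1,\dots,V_r$, with $u,v\in V_1$.
The two graphs differ only at $v$.

Suppose that in $G$ the vertex $v$ has a non-neighbour $x\in V_j$ with
$j\ne1$. Replace $u$ by a clone of $v$, and then replace $v$ and $u$ in turn
by clones of $x$. The result is extremal and complete multipartite. It has
parts $V_1\setminus\{u,v\}$ and $V_j\cup\{u,v\}$, so it is not a Tur\'an
graph. This is a contradiction.

So $v$ is adjacent in $G$ to every vertex outside $V_1$. It must then also
have a nonempty set $U$ of neighbours in $V_1$. Replace each vertex of
$V_1\setminus(U\cup\{v\})$ by a clone of $v$. This gives a complete
multipartite extremal graph with $r+1$ parts, again a contradiction.
\end{proof}

From now on $G$ is complete multipartite. Its vertex set $V$ has size $n$, and
its parts $V_1,\dots,V_q$ have sizes $n_1\ge\dots\ge n_q\ge1$.

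\subsection*{Colour components}
Given a valid colouring, a \emph{$c$-component} is a connected component, with
at least one edge, of the graph formed by the edges of colour $c$. It is
\emph{flat} if it meets exactly two parts, and \emph{solid} otherwise.

\begin{lemma}\label{lem:solid}
If $K$ is the vertex set of a solid $c$-component, then every edge of $G[K]$
has colour $c$. In particular, for $v\in K$ the set $K\setminus\{v\}$ is the
vertex set of a $c$-component in $G-v$.
\end{lemma}

\begin{proof}
Some vertex of $K$ has $c$-neighbours in two different parts, since otherwise
all walks in the component alternate between two parts. So $K$ contains a
triangle of colour $c$. Let $K'\subseteq K$ be a maximal set containing this
triangle such that all edges of $G[K']$ have colour $c$.

If $K'\ne K$, there is an edge $wx$ of colour $c$ with $x\in K'$ and
$w\notin K'$. For every $y\in K'$ outside the parts of $w$ and $x$, the
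triangle $wxy$ forces $wy$ to have colour $c$. At least one such $y$ exists.
For $x'\in K'$ in the part of $x$, the triangle $wyx'$ then forces $wx'$ to
have colour $c$. So $w$ can be added to $K'$, a contradiction.

The last claim holds because $K\setminus\{v\}$ meets at least two parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Cloning never produces $K_n$. By Lemma~\ref{lem:clone}(a), it therefore
suffices to show that $F(G+uv)>F(G)$ when $u\ne v$ lie in the same part of
$G$.

Fix $w\in N(u)$, and consider a valid colouring $\chi$ with
$\chi(uw)=\chi(vw)=c$. If the $c$-component of $u$ is flat, let $U=\{w\}$. If
it is solid, let $U$ be the set of all $c$-neighbours of $u$. Recolour the
edges $ux$ with $x\in U$ one at a time, each with a colour not currently
present at either of its ends. There are at least $s-2n$ ways to do this.

The result is valid. Indeed, a triangle with two recoloured edges becomes
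rainbow. A triangle with exactly one recoloured edge was not monochromatic, by
the choice of $U$, so it was rainbow and stays rainbow.

Given the result and whether the component was flat or solid, we can recover
$c$ from the edge $vw$, then $U$ by Lemma~\ref{lem:solid}, and so $\chi$.
Hence at most $2F(G)/(s-2n)$ valid colourings have $\chi(uw)=\chi(vw)$.

A valid colouring with $\chi(uw)\ne\chi(vw)$ for all $w\in N(u)$ extends to
$G+uv$ in at least $s-2n$ ways. Therefore
$F(G+uv)\ge(s-2n-2(n-2))F(G)\ge4F(G)$.
\end{proof}

\subsection*{Codes}
Regard $V$ as a linearly ordered set disjoint from $[q]$. A \emph{code} is a
map $\pi\colon V\times[s]\to[q]\cup V$. There are at most $(2n)^{ns}$ codes.
For $u\in V_i$ and $v\in V_j$ with $i\ne j$, define the list
\[
L(uv)=L_\pi(uv)=\{c:\ \pi(u,c)=j,\ \pi(v,c)=i\}.
\]
The three lists on any triangle are pairwise disjoint. The edge $uv$ is
\emph{forced to $c$} if $\pi(u,c)=\pi(v,c)\in V$. A colouring \emph{obeys}
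$\pi$ if every edge forced to a colour has that colour, and every unforced
edge has a colour from its list.

Every colouring that obeys a code is valid. To see this, let the edges $uv,uw$
of a triangle both have colour $c$. If $\pi(u,c)\in[q]$, then
$c\in L(uv)\cap L(uw)$, which is impossible. So $\pi(u,c)\in V$. Then $c$ is
in neither list, so both edges are forced to $c$, and hence so is $vw$.

For a valid colouring $\chi$ and $k\in[q]$, define the code $\pi=\pi_k(\chi)$
by
\[
\pi(v,c)=\begin{cases}
j&\text{if $v$ is in a flat $c$-component and its $c$-neighbours lie in $V_j$,}\\
\min K&\text{if $v$ is in a solid $c$-component with vertex set $K$,}\\
k&\text{if no edge at $v$ has colour $c$.}
\end{cases}
\]
By Lemma~\ref{lem:solid}, $\chi$ obeys $\pi_k(\chi)$.

\begin{lemma}\label{lem:growth}
If $n>s$, then $\log F(n)-\log F(n-1)\ge gn-2\log s-2s\log(2n)$.
\end{lemma}

\begin{proof}
We show that, for every $n\ge1$,
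\begin{equation}\label{eq:growth}
F(n+1)\ge F(n)^{1+2/n}(2n)^{-2s}.
\end{equation}
The lemma follows by applying this and \eqref{eq:lower} with $n-1$ in place of
$n$, since $g\le\log s$ and $b+2\le4(n-1)$.

Let $G$ be extremal and complete multipartite. For a valid colouring $\chi$,
let $A(\chi)$ be the product of the list sizes of the unforced edges under
$\pi_1(\chi)$. Let $A_v(\chi)$ be the same product over the unforced edges at
$v$. Then $\prod_vA_v(\chi)=A(\chi)^2$. Exactly $A(\chi)$ colourings obey
$\pi_1(\chi)$, so $\sum_\chi A(\chi)^{-1}\le(2n)^{ns}$.

Add a new vertex to the part of $v$, and give it the same code entries as $v$.
Then $\chi$ has $A_v(\chi)$ extensions that obey the extended code, and they
are all valid. Averaging over $v$ and using the AM--GM inequality, we get
\[
F(n+1)\ge\sum_\chi\frac1n\sum_vA_v(\chi)\ge\sum_\chi A(\chi)^{2/n}
\ge F(n)\Big(\frac{(2n)^{ns}}{F(n)}\Big)^{-2/n}.
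\]
The last step is Jensen's inequality for the convex decreasing function
$x^{-2/n}$.
\end{proof}

\section{A degree inequality}\label{sec:degree}

Put $\alpha_i=n_i/n$, with $\alpha_i=0$ for $i>q$, and put
$\theta_t=t(\alpha_t-\alpha_{t+1})$. Then
\begin{equation}\label{eq:theta}
\theta_t\ge0,\qquad\sum_t\theta_t=1,\qquad
\alpha_j=\sum_{t\ge j}\frac{\theta_t}t.
\end{equation}
Given a code $\pi$, let $\ell_{ij}$ be the average of $\log^+|L(uv)|$ over
$(u,v)\in V_i\times V_j$, with $\ell_{ii}=0$. For $k,t\le q$ set
\[
B_{k,t}=B_{k,t}(\pi)=\frac1{kt}\sum_{i\le k}\sum_{j\le t}\ell_{ij}.
\]

\begin{lemma}\label{lem:B}
Every code satisfies the following.
\begin{enumerate}
\item[(a)] $B_{k,t}\le\gamma_{\max\{k,t\}}$.
\item[(b)] If $k\ge3$ is odd and $s\ge2e(k-1)$, then $B_{k,k-1}$ and $B_{k,k}$
are at most $f(k)-\frac{\log2}k$.
\item[(c)] If $s\le26$, then $B_{3,2}$ and $B_{3,3}$ are at most $g-0.15\nu$.
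\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v_i\in V_i$ uniformly and independently, and let
$x_{ij}=|L(v_iv_j)|$. Then $\ell_{ij}=\E\log^+x_{ij}$ for $i\ne j$. For each
colour $c$, the pairs $ij$ with $c\in L(v_iv_j)$ form a matching.

In particular $\sum_{j\ne i}x_{ij}\le s$. So
$\sum_{j\le t}\ell_{ij}\le t\gamma_t$ whenever $i\le t$. As $B_{k,t}=B_{t,k}$,
this proves (a).

If $k$ is odd, the matching property also gives
$\sum_{i<j\le k}x_{ij}\le s(k-1)/2$. Let $z=s/(k-1)$. Apply \eqref{eq:tan} at
$z$ to the pairs inside $[k-1]$, and at $z/2$ to the pairs containing $k$:
\begin{align*}
2\sum_{i<j<k}\log^+x_{ij}+\sum_{i<k}\log^+x_{ik}
&\le(k-1)^2(\log z-1)-(k-1)\log2+\frac2z\sum_{i<j\le k}x_{ij}\\
&\le(k-1)^2\log z-(k-1)\log2.
\end{align*}
The left side has expectation $k(k-1)B_{k,k-1}$, which gives the first bound
in (b). The same inequality holds with any element of $[k]$ in the role of
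$k$. Averaging these $k$ inequalities gives the bound on $B_{k,k}$.

For (c), note that $x_{12}+x_{13}+x_{23}\le s$. So the three reals
$x_{ij}^{1/\nu}$ have sum at most $26$. Applying the calculation above to them
gives the bound $\nu(f_{26}(3)-\frac13\log2)\le g-0.15\nu$.
\end{proof}

The next lemma gives a lower bound in extremal graphs. Its error term does not
depend on $|V_k|$, so it is useful even when $V_k$ is a single vertex. Put
\[
\eps=\frac{s\log(ns)}n.
\]

\begin{lemma}\label{lem:degree}
Let $n>s$, let $G$ be extremal and complete multipartite, and let $\chi$ be a
uniformly random valid colouring of $G$. For every $k\le q$,
\begin{equation}\tag{$I_k$}
\sum_{t\le q}\theta_t\,\E B_{k,t}(\pi_k(\chi))\ge
g-\Big(4+\frac1{k\alpha_{k-1}}\Big)\eps,
\end{equation}
where the term $1/(k\alpha_{k-1})$ is omitted when $k=1$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_k(\chi)$, and let $H$ denote Shannon entropy. Fix $v\in V_i$.
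Let $\chi'$ be the restriction of $\chi$ to $G-v$, and let
$d(v)=\sum_{u\in N(v)}\log^+|L_\pi(uv)|$. Given $\chi'$ and $\pi$, there are
at most $e^{d(v)}$ possibilities for $\chi$. Also $H(\chi')\le\log F(n-1)$.
Therefore
\begin{equation}\label{eq:ent}
\log F(n)-\log F(n-1)\le H(\chi\mid\chi')\le H(\pi\mid\chi')+\E d(v).
\end{equation}

To bound $H(\pi\mid\chi')$, make the following record for each colour $c$.
Either note that $v$ has no $c$-neighbour, or note its least $c$-neighbour and
whether its $c$-component is flat or solid. The whole record takes at most
$(2n)^s$ values. Let $Z_v$ be the set of pairs $(u,c)$ such that $uv$ is the
only edge of colour $c$ at $u$.

We claim that $\chi'$, the record and $Z_v$ determine $\pi$, and that $Z_v$ is
not needed if $i=k$. Fix $c$. If $v$ has no $c$-neighbour, or its
$c$-component is solid, then Lemma~\ref{lem:solid} lets us recover all edges
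of colour $c$. Suppose that its $c$-component is flat. The record gives
$\pi(v,c)$. If $u\ne v$ has a $c$-neighbour under $\chi'$, then $\pi(u,c)$ is
the value computed from $\chi'$, because the components left by deleting $v$
from a flat component are flat. For every other $u\ne v$, the value $\pi(u,c)$
is $i$ if $(u,c)\in Z_v$, and $k$ otherwise. This proves the claim.

We have $\sum_{Z\subseteq V\times[s]}(ns)^{-|Z|}\le e$, so Gibbs' inequality
gives $H(Z_v)\le1+\E|Z_v|\log(ns)$. Combine the claim with \eqref{eq:ent} and
Lemma~\ref{lem:growth}. Since $2\log s+1+3s\log(2n)\le4s\log(ns)$, we obtain
\[
\frac{\E d(v)}n\ge g-4\eps-\mathbf 1_{i\ne k}\,\frac{\E|Z_v|}s\,\eps.
\]
Average this over $v\in V_i$, and then over $i\in[k]$. By \eqref{eq:theta},
the left side becomes
$\E\frac1k\sum_{i\le k}\sum_j\alpha_j\ell_{ij}=\sum_t\theta_t\E B_{k,t}$. The
sets $Z_v$ are disjoint subsets of $V\times[s]$, so for $k\ge2$,
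\[
\frac1k\sum_{i<k}\frac1{n_i}\sum_{v\in V_i}\frac{|Z_v|}s
\le\frac n{kn_{k-1}}=\frac1{k\alpha_{k-1}}.\qedhere
\]
\end{proof}

\section{The number of parts}\label{sec:parts}

In this section and the next, $G$ is extremal and complete multipartite. The
inequalities $(I_k)$ use different codes for different $k$. This is harmless,
because Lemma~\ref{lem:B} holds for every code.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
For $2\le s\le26$ and $n\ge250\,000$ we have
\[
\eps/\nu\le26\log(26n)/n<0.0017.
\]
Suppose that $q\ge3$. By $(I_1)$ and Lemmas~\ref{lem:small} and
\ref{lem:B}(a),
\[
-0.0068\le-1.6\theta_1+0.081\theta_3-0.0094\theta_4
-0.131\sum_{t\ge5}\theta_t.
\]
Adding $0.131=0.131\sum_t\theta_t$ and using \eqref{eq:theta} gives
\[
0.124\le0.131\theta_2+0.212\theta_3+0.122\theta_4\le0.636\alpha_2.
\]
So $\alpha_2>1/6$.

Now add $(I_1)$ and $(I_3)$. The right side is at least
$2g-10\eps>2g-0.017\nu$. By Lemmas~\ref{lem:small} and \ref{lem:B}, the
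coefficient of $\theta_t$ on the left is at most $2g-c_t\nu$, where
\[
\begin{array}{c|ccccc}
t&1&2&3&4&\ge5\\\hline
c_t&1.5&0.15&0.069&0.0188&0.262
\end{array}
\]
Every $c_t$ exceeds $0.017$, a contradiction.

Thus $q\le2$. Then $F(G)=s^{|E(G)|}$, so $G=T_2(n)$.
Lemma~\ref{lem:clone}(b) completes the proof.
\end{proof}

From now on, $s\ge27$ and $n\ge Cs\log^3s$, where $C$ is a sufficiently large
absolute constant. \emph{We write $o(1)$ for a quantity that tends to $0$ as
$C\to\infty$, uniformly over all such $s$ and $n$.} Since $b\le\log s$, we
have
\begin{equation}\label{eq:eps}
\eps b^2=o(1),\qquad\text{that is,}\qquad\eps/\kappa=o(1).
\end{equation}

\begin{proposition}\label{prop:parts}
The graph $G$ has exactly $r$ parts for some $r\in\{b,b+2\}$. Moreover,
$\theta_r=1-o(1)$, and $n_i=(1+o(1))n/r$ for all $i\in[r]$.
\end{proposition}

\begin{proof}
We use Lemmas~\ref{lem:num} and \ref{lem:B} throughout. By $(I_1)$,
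\begin{equation}\label{eq:I1}
\sum_t\theta_t\gamma_t\ge g-4\eps.
\end{equation}
With $\Theta=\theta_b+\theta_{b+1}+\theta_{b+2}$, this gives
$-4\eps\le20\kappa\Theta-\kappa(1-\Theta)$. So $\Theta\ge1/22$. Hence $q\ge b$
and $(b+1)\alpha_b\ge\frac{b+1}{b+2}\Theta\ge1/30$.

If $q=b$, then \eqref{eq:I1} gives $\kappa(1-\theta_b)\le4\eps$, so
$\theta_b=1-o(1)$.

If $q>b$, add $(I_1)$ and $(I_{b+1})$. The right side is at least $2g-38\eps$.
The coefficient of $\theta_t$ on the left is at most
\[
\begin{cases}
f(b-1)+f(b+1)&\text{if }t\le b-1,\\
g+f(b+1)-\frac{\log2}{b+1}&\text{if }t=b,\\
2f(b+1)-\frac{\log2}{b+1}&\text{if }t=b+1,\\
2\gamma_t&\text{if }t\ge b+2.
\end{cases}
\]
This is at most $2g$ for $t=b+2$, and at most $2g-\kappa$ for every other $t$.
So $\theta_{b+2}=1-o(1)$. In particular $q\ge b+2$ and
$(b+3)\alpha_{b+2}\ge1/2$. If $q\ge b+3$, then $(I_{b+3})$ gives
$g-\kappa\ge g-6\eps$, contradicting \eqref{eq:eps}. Thus $q=b+2$.

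In both cases, with $r=q$, we have $r\alpha_r=\theta_r=1-\eta$, where
$\eta=o(1)$. It remains to bound the largest part. By \eqref{eq:theta},
$r\alpha_1\le1+r\eta$. Next, the function $x\mapsto f(1/x)$ is concave on
$(0,1]$, as its second derivative is $-1/(x^2(1-x))$. Since
$\alpha_1=\sum_t\theta_t/t$, Jensen's inequality and \eqref{eq:I1} give
\[
f(1/\alpha_1)\ge\sum_{t\le r}\theta_tf(t)\ge g-4\eps>f(b-1).
\]
As $f$ increases on $[1,b]$, we get $\alpha_1<1/(b-1)$. Therefore
\[
r\alpha_1-1\le\min\Big\{r\eta,\frac3{b-1}\Big\}
\le\sqrt{\frac{3r\eta}{b-1}}\le\sqrt{12\eta}=o(1).\qedhere
\]
\end{proof}

\section{The parts are balanced}\label{sec:balance}

\begin{proposition}\label{prop:balanced}
With $r$ as in Proposition~\ref{prop:parts}, we have $G=T_r(n)$ and
\begin{equation}\label{eq:gap}
n^2(g-g_r)\le2sr\log r.
\end{equation}
\end{proposition}

If $r=2$, then $F(G)=s^{n_1n_2}$. So $G=T_2(n)$, and \eqref{eq:gap} follows
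from \eqref{eq:lower}. For the rest of the section let $r\ge4$. Put $m=n/r$,
$\bn=(n_1,\dots,n_r)$ and $y=y_r$. Recall that $y\ge9$ and $\log y\ge r/2$.

A \emph{template} is a sequence $\tau=(M_c)_{c\in[s]}$ of perfect matchings of
$[r]$. There are at most $r^{rs/2}$ templates. Let
$s_{ij}=|\{c:ij\in M_c\}|$, so that $\sum_{j\ne i}s_{ij}=s$ for each $i$. Call
$\tau$ \emph{even} if
\[
0.99y\le s_{ij}\le1.12y\qquad\text{for all }i\ne j.
\]
For an even template put $W_\tau(\bn)=\sum_{i<j}n_in_j\log s_{ij}$.

\begin{lemma}\label{lem:tlower}
Let $G'$ be a complete $r$-partite graph with part sizes $n_i'=(1+o(1))m$, and
let $\mathcal T$ be a set of even templates. Then
$F(G')\ge(1-o(1))\sum_{\tau\in\mathcal T}e^{W_\tau(\bn')}$.
\end{lemma}

\begin{proof}
Given $\tau$, colour each edge between parts $i$ and $j$ with any colour $c$
such that $ij\in M_c$. This gives $e^{W_\tau(\bn')}$ valid colourings. The
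proportion of them in which some permitted colour is absent from some pair of
parts is at most $sr\exp(-m^2/(2s))=o(1)$. Each of the others determines
$\tau$.
\end{proof}

\begin{lemma}\label{lem:tupper}
We have $\frac9{10}F(G)\le(1+o(1))\sum_{\tau\text{ even}}e^{W_\tau(\bn)}$.
\end{lemma}

\begin{proof}
Call a code \emph{good} if $B_{r,r}\ge g_r-70\eps$. Every code satisfies
$B_{r,t}\le g_r$ for all $t\le r$. Since $r\alpha_{r-1}\ge1/2$, inequality
$(I_r)$ gives $\theta_r\,\E(g_r-B_{r,r}(\pi_r(\chi)))\le6\eps$. By Markov's
inequality, $\pi_r(\chi)$ is good for at least $\frac9{10}F(G)$ valid
colourings $\chi$. Hence
\begin{equation}\label{eq:good}
\frac9{10}F(G)\le\sum_{\pi\text{ good}}e^{W(\pi)},\qquad\text{where }\
W(\pi)=\sum_{uv\in E(G)}\log^+|L_\pi(uv)|.
\end{equation}

\emph{Step 1: the template of a good code.}
Fix a good code $\pi$. For $i\ne j$, let $p^c_{ij}$ be the proportion of
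$v\in V_i$ with $\pi(v,c)=j$. The pairs $ij$ with
$\min\{p^c_{ij},p^c_{ji}\}>1/2$ form a matching. As $r$ is even, we can extend
it to a perfect matching $M_c$. This defines a template $\tau=\tau(\pi)$.

Write $M_c(i)$ for the partner of $i$ in $M_c$. Call $(v,c)$ a \emph{defect}
if $v\in V_i$ and $\pi(v,c)\ne M_c(i)$. Put
\[
\Delta=\sum_c\sum_i\big(1-p^c_{iM_c(i)}\big).
\]
For $p,p'\in[0,1]$ we have $pp'\le(p+p')/2$. If $\min\{p,p'\}\le1/2$, then
even $pp'\le(p+p')/3$. Summing over unordered pairs, we obtain
\begin{equation}\label{eq:defect}
\sum_c\sum_{ij\in M_c}\big(1-p^c_{ij}p^c_{ji}\big)\ge\frac\Delta2,\qquad
\sum_c\sum_{ij\notin M_c}p^c_{ij}p^c_{ji}\le\frac\Delta3.
\end{equation}

Let $X_{ij}=|L(uv)|$ for a uniformly random pair $(u,v)\in V_i\times V_j$.
Then $\E X_{ij}=\sum_cp^c_{ij}p^c_{ji}$. If neither $(u,c)$ nor $(v,c)$ is a
defect, then $c\in L(uv)$ exactly when $ij\in M_c$. These facts and
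\eqref{eq:defect} give
\begin{equation}\label{eq:X}
\sum_{i<j}\E X_{ij}\le\frac{sr}2-\frac\Delta6,\qquad
\E|X_{ij}-s_{ij}|\le\Delta.
\end{equation}

\emph{Step 2: the template is even.}
Let $\sigma\in[\frac1{y+1},\frac1y]$ be the slope of $\Lambda_y$. Let
$\phi=\Lambda_y-\log^+$, which is nonnegative on $\mathbb Z_{\ge0}$. We have
$\binom r2\Lambda_y(\frac s{r-1})=\frac{r^2}2g_r$. So \eqref{eq:X} gives
\[
\frac{r^2}2B_{r,r}=\sum_{i<j}\big(\Lambda_y(\E X_{ij})-\E\phi(X_{ij})\big)
\le\frac{r^2}2g_r-\frac{\sigma\Delta}6-\sum_{i<j}\E\phi(X_{ij}).
\]
Since $\pi$ is good,
$\sigma\Delta/6+\sum_{i<j}\E\phi(X_{ij})\le35\eps r^2=o(1)$. By \eqref{eq:X},
for each pair $ij$ there is therefore an integer $x\ge0$ with
\[
\sigma|x-s_{ij}|+\phi(x)=o(1).
\]

Let $h(u)=u-1-\log u$. We have $\phi(0)\ge\log9-1$. Also $\phi(x)\ge h(x/y)$
for $1\le x\le y$, and $\phi(x)\ge h(x/(y+1))$ for $x\ge y+1$. So $x$, and
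hence also $s_{ij}$, lies between $(1-o(1))y$ and $(1+o(1))(y+1)$. As
$(y+1)/y\le10/9<1.12$, the template is even.

\emph{Step 3: the cost of defects.}
Put $w_{ij}=n_in_j/s_{ij}$. Then $0.88m^2/y\le w_{ij}\le1.02m^2/y$. By
\eqref{eq:tan} at $z=s_{ij}$, and then by \eqref{eq:defect},
\[
W(\pi)-W_\tau(\bn)\le\sum_{i<j}w_{ij}(\E X_{ij}-s_{ij})
\le\Big(\frac{1.02}3-\frac{0.88}2\Big)\frac{m^2\Delta}y
=-\frac{m^2\Delta}{10y}.
\]
If $\pi$ has $d$ defects, then $d\le1.01m\Delta$. Also $m/y\ge3n/(4s)$.
Therefore
\[
W(\pi)\le W_\tau(\bn)-\frac{dn}{20s}.
\]

For a given $\tau$, at most $\binom{ns}d(2n)^d$ codes have exactly $d$
defects. So the good codes with $\tau(\pi)=\tau$ contribute at most
\[
e^{W_\tau(\bn)}\big(1+2ne^{-n/(20s)}\big)^{ns}=(1+o(1))e^{W_\tau(\bn)}
\]
to \eqref{eq:good}. Here we used $e^{-n/(20s)}=(ns)^{-1/(20\eps)}$ and
$\eps=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
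Let $\mathcal T$ be the set of even templates with
$e^{W_\tau(\bn)}\ge F(n)/(10r^{rs/2})$. The other even templates have total
weight at most $F(n)/10$. So Lemma~\ref{lem:tupper} gives
\begin{equation}\label{eq:T}
\sum_{\tau\in\mathcal T}e^{W_\tau(\bn)}\ge\frac34F(n).
\end{equation}

Fix $\tau\in\mathcal T$. Put $a_{ij}=\log s_{ij}$ and
$D_i=rg_r-\sum_{j\ne i}a_{ij}$. Since $g_r=\gamma_r$, we have $D_i\ge0$. The
numbers $a_{ij}$ and $\log y$ all lie in an interval of length
$\log(1.12/0.99)<1/8$.

Write $n_i=m+x_i$, so that $\sum_ix_i=0$ and $|x_i|=o(1)\,m$. Expanding gives
\[
W_\tau(\bn)=\frac{g_rn^2}2-\sum_i\Big(\frac{m^2}2+mx_i\Big)D_i
+\sum_{i<j}x_ix_ja_{ij}.
\]
The last sum is nonpositive, because
\[
\sum_{i\ne j}x_ix_ja_{ij}
=-\log y\sum_ix_i^2+\sum_{i\ne j}x_ix_j(a_{ij}-\log y)
\le\Big(-\frac r2+\frac r8\Big)\sum_ix_i^2.
\]
By \eqref{eq:lower} and the definition of $\mathcal T$, it follows that
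\[
\frac{n^2}2(g-g_r)+\frac{m^2}3\sum_iD_i
\le\frac{b+2}8\log s+\log10+\frac{sr}2\log r\le sr\log r.
\]
This proves \eqref{eq:gap}. Since $r\le\log s+2$, it also shows that
\begin{equation}\label{eq:D}
mD_i\le\frac{3sr^2\log r}n=o(1)\qquad\text{for every }i.
\end{equation}

Suppose that $d=n_1-n_r\ge2$. Move one vertex from $V_1$ to $V_r$, obtaining a
complete $r$-partite graph $G'$ with size vector $\bn'$. Put
$\bar n=(n_1+n_r)/2$, so that $|n_j-\bar n|\le d/2$ for all $j$. For every
$\tau\in\mathcal T$, using \eqref{eq:D} and $d-1\ge d/2$, we get
\begin{align*}
W_\tau(\bn')-W_\tau(\bn)
&=\sum_{j\ne r}n_ja_{rj}-\sum_{j\ne1}n_ja_{1j}-a_{1r}\\
&=\bar n(D_1-D_r)+(d-1)a_{1r}
 +\sum_{j\ne1,r}(n_j-\bar n)(a_{rj}-a_{1j})\\
&\ge-o(1)+\frac d2\Big(\frac r2+\log0.99-\frac{r-2}8\Big)>1.
\end{align*}
By Lemma~\ref{lem:tlower} and \eqref{eq:T},
$F(G')\ge(1-o(1))\frac{3e}4F(n)>F(n)$. This is impossible, so $G=T_r(n)$.
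\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii) and (iii)}

For $s\le26$, both parts follow from (iv) once $C$ is large. Let $s\ge27$.
Propositions~\ref{prop:parts} and \ref{prop:balanced}, together with
Lemma~\ref{lem:clone}(b), show that every extremal graph is $T_r(n)$ for some
$r\in\{b,b+2\}$ satisfying \eqref{eq:gap}. This proves (ii).

For (iii), first let $s=27$. With $r=4$ there are $27!/(9!)^3$ templates in
which every $s_{ij}$ equals $9$. On $T_4(n)$, each of them has weight
$9^{t_4(n)}\ge9^{3n^2/8-1/2}\ge F(T_2(n))/3$. By Lemma~\ref{lem:tlower},
$F(T_4(n))>F(T_2(n))$, as required.

Now let $s\ge28$ and $\delta=|g_b-g_{b+2}|$. By Theorem~\ref{thm:tie} and
Lemma~\ref{lem:num}(e), $\delta>0$. By \eqref{eq:gap}, it suffices to show
that
\begin{equation}\label{eq:final}
n^2\delta>2s(b+2)\log(b+2).
\end{equation}

Suppose that $s$ is not exceptional. Then
$|\log(s/s_b^*)|\ge1/(2s\log^2s)$, so \eqref{eq:round} and \eqref{eq:cross}
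give
\[
\delta\ge\frac1{b(b+2)s\log^2s}-O\Big(\frac{\log^2s}{s^2}\Big).
\]
Thus $\delta\ge c/(s\log^4s)$ for an absolute constant $c>0$ and all large
non-exceptional $s$. Since $\delta>0$ always, we may decrease $c$ to cover the
finitely many remaining values. Then $n^2\delta\ge cC^2s\log^2s$, which gives
\eqref{eq:final} for large $C$.

Finally, for any $s\ge28$, the numbers $P_b^{\,b+2}$ and $P_{b+2}^{\,b}$ are
distinct positive integers not exceeding $s^{b(b+1)}$. Hence
\[
b(b+2)\delta=\big|\log P_b^{\,b+2}-\log P_{b+2}^{\,b}\big|\ge s^{-b(b+1)}.
\]
So $\delta\ge\exp(-O(\log^3s))$. For large $C$, the condition
$n\ge\exp(C\log^3s)$ therefore implies both $n\ge Cs\log^3s$ and
\eqref{eq:final}. \qed

\end{document}
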